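\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed,bm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ep}{\eta^{(\prime)}}

\begin{document}

\title{\bf Transverse and longitudinal form factors of the Dalitz decays
\boldmath$h_c\to\eta^{(\prime)}\ell^+\ell^-$ in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The decays $h_c\to\ep\ell^+\ell^-$ depend on two transition form factors, of which perturbative QCD has so far supplied one combination. We calculate both. The two-gluon contributions are obtained with their full dependence on the meson mass. The one-loop quark-antiquark contributions are reduced, at leading power, to single integrals of elementary functions. At leading power and leading order in $\alpha_s$, the longitudinal form factor vanishes and the transverse one is inversely proportional to the meson energy, whatever the $h_c$ wave function, the distribution amplitudes and the mixing angle. The transverse quark loop contains an infrared logarithm that the evolution of the distribution amplitudes cannot absorb. It signals a color-octet contribution at leading power, which has the same energy dependence and cancels in the normalized form factors. We thus obtain parameter-free dilepton spectra at large recoil. For $q^2\le3.5~\mathrm{GeV}^2$ they give $\mathcal B(h_c\to\eta e^+e^-)\simeq4.4\times10^{-6}$ and $\mathcal B(h_c\to\eta'e^+e^-)\simeq1.6\times10^{-5}$. The small recoil region is only extrapolated.
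\end{abstract}

\section{Introduction}

Electromagnetic Dalitz decays measure the transition form factors (TFFs) of hadrons at timelike photon virtuality $q^2$~\cite{Landsberg}. For the $P$-wave charmonium $h_c$, BESIII has observed $h_c\to\eta_ce^+e^-$~\cite{BESdalitz} and has measured~\cite{BES}
\begin{equation}\label{exp}
\mathcal B(h_c\to\gamma\eta)=(3.77\pm0.62)\times10^{-4},\qquad
\mathcal B(h_c\to\gamma\eta')=(1.40\pm0.15)\times10^{-3}.
\end{equation}
The decays $h_c\to\ep\ell^+\ell^-$ are still unobserved. They would show how the conversion of the charm pair into a light meson depends on the energy of that meson.

The radiative decays were studied in perturbative QCD in Refs.~\cite{ZhuDai,FH19,HF21}, along the lines developed for $J/\psi$ decays in Ref.~\cite{KKKS}. Fan and He~\cite{FH24} extended this work to the Dalitz decays. They described the amplitude by one TFF, computed it for $q^2\le1~\mathrm{GeV}^2$, found it free of infrared (IR) divergences, and continued it to larger $q^2$ with a Gaussian overlap model. However, a $1^{+-}\to0^{-+}\gamma^*$ transition has two independent TFFs, as is familiar from $h_c\to\eta_c\gamma^*$~\cite{Becirevic}. Batelaan, Dudek and Edwards~\cite{Lattice} recently determined both for $h_c\to\ep\gamma^*$ in lattice QCD, at $m_\pi\simeq391$~MeV and with real-photon values well below experiment. We know of no continuum QCD calculation that separates them.

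In this paper we give such a calculation, with the following results.
(i) Both TFFs are obtained analytically for the quark-antiquark and the gluonic content of $\ep$. The ratio of longitudinal to transverse amplitudes assumed in Ref.~\cite{FH24} does not hold.
(ii) At leading power in the meson energy $E$, the gluonic amplitude is purely transverse and proportional to $1/E$, to all orders in the internal momentum of the charm pair.
(iii) The transverse quark loop is finite only because the meson mass regulates it. Part of its logarithm comes from soft gluons and requires a color-octet term, which was omitted in Refs.~\cite{FH19,FH24} and regarded as suppressed in Ref.~\cite{ZhuDai}. This mechanism is known from inclusive $P$-wave decays~\cite{BBL} and from other exclusive processes~\cite{BV,Kivel}; see also Ref.~\cite{KV}.
(iv) All the nonperturbative terms share one energy dependence, so the measured radiative width fixes their sum. Neither an overlap parameter nor a matching point is needed at large recoil.

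Section~\ref{sec:th} contains the derivations, Sec.~\ref{sec:res} the numerical results and their limitations, and Sec.~\ref{sec:sum} a summary. The Appendix treats the quark loop at small nonzero meson mass.

\section{Theoretical framework}\label{sec:th}

Let $2P$, $p$ and $q$ be the momenta of $h_c$, $\ep$ and the photon, and let $M$ and $m$ be the two meson masses. We work in the $h_c$ rest frame with $p=(E,\bm p)$ and $\bm p$ along $z$, and define
\begin{equation}
E=\frac{M^2+m^2-q^2}{2M},\qquad \nu=P\cdot p,\qquad y=\frac{q^2}{M^2},\qquad \rho=\frac{\sqrt{q^2}}{q^0}.
\end{equation}
The values of $E$ and $|\bm p|$ at $q^2=0$ are $E_0$ and $p_0$. For $h_c$ polarization $\varepsilon$ and photon polarization $e$, in the gauge $e\cdot P=0$, the general amplitude is
\begin{equation}
\mathcal A=H_T\,\bm\varepsilon_\perp\!\cdot\bm e_\perp+\rho^{-1}H_L\,\varepsilon_ze_z .
\end{equation}
The helicity amplitudes $H_T$ and $H_L$ correspond to $E_1$ and $\sqrt{q^2}\,C_1$ of Ref.~\cite{Lattice}. The normalized TFFs are $F_{T,L}=H_{T,L}(q^2)/H_T(0)$.

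The tensor used in Ref.~\cite{FH24} amounts to setting $H_L=\rho H_T$, and the projector used there returns $(2H_T+\rho H_L)/(2+\rho^2)$. Kinematics enforces $H_L=\rho H_T$ only at $q^2=0$ and at zero recoil.

\subsection{Hard mechanism}

The charm pair annihilates into the photon and two gluons with $k_1+k_2=p$. In both hard contributions the gluon indices are contracted with $\epsilon^{\mu\mu'ap}\equiv\epsilon^{\mu\mu'\alpha\alpha'}a_\alpha p_{\alpha'}$, where $a=k_1$ for the quark content of $\ep$ and $a=P$ for its gluonic content. We therefore evaluate the charm trace once, for arbitrary $a$.

We first take zero binding energy, $M=2m_c$. The quark momenta are $P\pm k$ with $k\cdot P=0$, and the spin-singlet projector is $\Pi=(\slashed P+m_c+\slashed k\slashed P/m_c)\gamma_5$. Let $\Gamma_{\mu\mu'}$ be the sum of the six charm lines. Up to a constant phase, we write the term linear in $k$ of $\frac1{16}\epsilon^{\mu\mu'ap}\,\mathrm{Tr}[\Pi\Gamma_{\mu\mu'}]$ as $(e\cdot k)X$. Taking $e$ and $k$ both transverse, and averaging over the azimuth of $k_1$, defines $X_T$. Taking both along $z$ defines $X_L$.

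With the distribution amplitudes (DAs) $\phi^q$ and $\phi^g$ normalized as in Refs.~\cite{FH19,FH24}, and $\bar u=1-u$, the quark and gluon amplitudes are
\begin{align}
(H_T^Q,H_L^Q)&=\mathcal N\alpha_s^2\,(J_T,\rho J_L),\qquad
J_i=\int_0^1\!du\,\phi^q(u)\int\!\frac{d^4k_1}{i\pi^2}\frac{X_i}{k_1^2\,k_2^2\,(k_2-up)^2},\label{HQ}\\
(H_T^G,H_L^G)&=\frac{\pi\mathcal N\alpha_s}{6\,m_c|\bm p|}\int_0^1\!du\,\frac{\phi^g(u)}{u\bar u}\,(X_T,\rho X_L)\Big|_{k_1=up},\label{HG}\\
\mathcal N&=\frac{32}{3\sqrt3}\,Q_c\sqrt{4\pi\alpha}\,\sqrt{\frac{3}{4\pi M}}\,R'(0)\,f,\qquad f=f^u_{\ep}+f^d_{\ep}+f^s_{\ep}.
\end{align}
Here $R'(0)$ is the derivative of the radial wave function at the origin, and $\phi^q(u)=\phi^q(\bar u)$. The sign convention for $\phi^g$ will play no role.

To evaluate the trace, define
\begin{gather}
\mathcal W=\tfrac12[\slashed a,\slashed p],\qquad
W(b,c)=(b\cdot a)(c\cdot p)-(b\cdot p)(c\cdot a),\qquad w=W(k_1-k_2,P),\nonumber\\
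d_{1,2}=k_{1,2}^2-2P\cdot k_{1,2},\qquad d_3=m^2-2\nu .
\end{gather}
Up to the common phase, $\epsilon^{\mu\mu'ap}\gamma_\mu(\slashed b+m_c)\gamma_{\mu'}=\gamma_5([\slashed b,\mathcal W]+2m_c\mathcal W)$. Charge conjugation makes each diagram equal to its reverse, so three diagrams suffice. The internal momenta $b_1=k_1-P+k$, $b_2=P+k-k_2$ and $b_3=P+k-p$ have denominators $d_1+2k\cdot k_1$, $d_2-2k\cdot k_2$ and $d_3-2k\cdot p$. To first order in $k$, the emission orders $(g_2,g_1,\gamma)$ and $(g_2,\gamma,g_1)$ have the numerators
\begin{align}
&\tfrac14\mathrm{Tr}\Big[\Big(\slashed P+m_c+\frac{\slashed k\slashed P}{m_c}\Big)\slashed e\,(\slashed b_3-m_c)\big(\tfrac12[\slashed b_2,\mathcal W]+m_c\mathcal W\big)\Big]\nonumber\\
&\hspace{4cm}=A+(e\cdot k)w+(k\cdot p)W(P,e),\\
-&\tfrac14\mathrm{Tr}\Big[\Big(\tfrac12[\slashed P,\mathcal W]-m_c\mathcal W+\frac{W(k,P)}{m_c}\Big)(\slashed b_1+m_c)\slashed e\,(\slashed b_2+m_c)\Big]\nonumber\\
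&\hspace{4cm}=B+(e\cdot k)w+\tfrac12W(P,e)(b_1^2+b_2^2-2m_c^2),
\end{align}
where
\begin{align}
A&=\nu W(P-k_2,e)+m_c^2W(k_2-k_1,e)+(e\cdot p)W(k_2,P),\nonumber\\
B&=(e\cdot k_2)W(P,k_1)+(e\cdot k_1)W(P,k_2)+m_c^2W(q,e)-\tfrac12q^2W(P,e).
\end{align}
The third diagram follows from the first by the exchange $k_1\leftrightarrow k_2$, $W\to-W$, which we denote by $(1\leftrightarrow2)$. Expanding the denominators gives
\begin{align}
(e\cdot k)X={}&(e\cdot k)\,w\Big[\frac1{d_2d_3}+\frac1{2d_1d_2}\Big]
+\frac{k\cdot p}{d_2d_3}\Big[W(P,e)+\frac{2A}{d_3}\Big]\nonumber\\
&+\frac{k\cdot k_2}{d_2^2}\Big[W(P,e)+\frac{2A}{d_3}+\frac{2B}{d_1}\Big]+(1\leftrightarrow2).\label{X}
\end{align}
This expression is exact in $m$ and $q^2$.

For the longitudinal case put $e=k=\hat p\equiv p-\nu P/m_c^2$, and define
\begin{gather}
Q=P\cdot q,\qquad w_i=W(k_i,P),\qquad W_{12}=W(k_1,k_2),\nonumber\\
z_i=\hat p\cdot k_i/\hat p^2,\qquad S=w_1\,P\cdot k_2+w_2\,P\cdot k_1 .
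\end{gather}
Then $W(P,e)=-w_1-w_2$, $A=d_3w_2-QW_{12}$ and $B=-QS/m_c^2-w(d_2-d_1)/2$. The terms without $Q$ in Eq.~\eqref{X} add up to $w(\frac12-z_2)/(d_1d_2)$, which cancels against its image because $z_1+z_2=1$. Hence
\begin{equation}\label{XL}
X_L=-2Q\Big\{\frac{W_{12}}{d_2d_3^2}+\frac{z_2}{d_2^2}\Big[\frac{W_{12}}{d_3}+\frac{S}{m_c^2d_1}\Big]\Big\}+(1\leftrightarrow2).
\end{equation}
The overall factor $Q=m_cq^0$ checks current conservation, since it removes the pole of $\rho$ from $H_L$.

\subsubsection{Contributions of the quark-antiquark content of $\ep$}\label{sec:q}

At leading power we set $m=0$. In units $\nu=1$ we have $m_c^2=r\equiv1/(1-y)$, $d_3=-2$ and $Q=2r-1$. We use the loop variables $\beta=k_2\cdot p$, $x=k_2\cdot P$ and $t=|\bm k_{2\perp}|^2$, for which
\begin{equation}
d^4k_1=\pi\,d\beta\,dx\,dt,\qquad k_2^2=2\beta x-t-r\beta^2 .
\end{equation}
For transverse $e$, one has $W(P,e)=-e\cdot k_1$, $A=-(1+Q\beta)\,e\cdot k_1$ and $B=(w-2)\,e\cdot k_1$. The azimuthal average of Eq.~\eqref{X} is therefore
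\begin{equation}\label{XT}
X_T=w\Big[\frac1{d_1d_2}-\frac1{2d_1}-\frac1{2d_2}\Big]
+\frac t2\Big[Q\beta\Big(\frac1{d_2^2}-\frac1{d_1^2}\Big)+\frac{2(w-2)(d_1+d_2)}{d_1^2d_2^2}\Big].
\end{equation}

All denominators are linear in $x$. The slope is $2\beta$ for the three light propagators, $2(1+\beta)$ for $d_1$, and $-2(1-\beta)$ for $d_2$. The integrand falls at least as $x^{-2}$, also at $\beta=0$, so the $x$ contour can be closed. For $|\beta|>1$ all poles lie on one side and the integral vanishes. The ranges $-1<\beta<0$ and $0<\beta<1$ contribute equally, by the symmetry $k_1\leftrightarrow k_2$. In the second range only the pole $d_2=0$ lies in the upper half plane, and taking it turns $\int d^4k_1/(i\pi^2)$ into $-\int d\beta\,dt\,(1-\beta)^{-1}\,\mathrm{Res}_{d_2=0}$.

We now trade $(x,t)$ for $d=d_2$ and $s=-k_2^2/(2\beta)$, and abbreviate
\begin{equation}
\sigma=2s+1,\quad\kappa=r-1,\quad D=2s+r,\quad N=4s(s+1)+r,\quad Z=1+\beta\sigma .
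\end{equation}
In these variables
\begin{gather}
k_1^2=-2\beta(s+1),\qquad(k_2-up)^2=-2\beta(s+u),\qquad d_1=-2Z-d,\nonumber\\
t=\beta(2s-D\beta-d),\qquad w=\beta(1+2\beta s-2\sigma+d).
\end{gather}
The condition $t\ge0$ fixes the upper limit of $\beta$, and we obtain
\begin{equation}\label{disp}
\nu J_i=\frac12\int_0^\infty\!\frac{ds\,\Phi(s)}{s(s+1)}\;\mathop{\mathrm{Res}}_{d=0}\int_0^{(2s-d)/D}\!\frac{d\beta}{\beta^2}\,X_i,\qquad
\Phi(s)=\int_0^1\!du\,\frac{\phi^q(u)}{s+u}.
\end{equation}
At $d=0$ the upper limit is $\beta_0=2s/D$, where $Z=N/D$.

\paragraph{Longitudinal amplitude.}
In Eq.~\eqref{XL} we now have $W_{12}=-\beta^2$, $z_2=-\beta(s+r)-d/2$ and $S=-\frac\beta2(Y^2-2\sigma Y+1)$ with $Y=1+2\beta s+d$. Under $(1\leftrightarrow2)$, $W_{12}$ is even and $S$ is odd. With $U(\beta)=1+2s\beta-s\beta^2$, the singular part at $d=0$ is
\begin{equation}
\frac{X_L}{\beta^2}\simeq-2Q\Big\{\frac{s+r}{d^2}\Big[\frac{sU}{rZ}-\frac\beta2\Big]
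+\frac1d\Big[\frac{(s+r)U'}{2rZ}-\frac{QsU}{2rZ^2}-\frac12\Big]\Big\}.
\end{equation}
This is regular at $\beta=0$. The residue in Eq.~\eqref{disp} is the integral of the simple-pole coefficient, minus $1/D$ times the double-pole coefficient at $\beta_0$. With $V=2s(s+1)+r$, the result is
\begin{gather}
\nu J_L=\Delta_L(y)\equiv\int_0^\infty\!ds\,\Phi(s)\,\tau_L(s,r),\label{JL}\\
\tau_L=(1+y)\Big[\frac{D^2-2s^2}{(s+1)D^2}+\frac{sV}{(s+1)\sigma D}\Big(\frac2\sigma-\frac1D+\frac{2r\kappa}{ND}\Big)-\frac{2V}{\sigma^3}\ln\frac ND\Big].\nonumber
\end{gather}
The longitudinal quark amplitude is thus IR finite and real.

\paragraph{Transverse amplitude.}
The singular part of Eq.~\eqref{XT} is
\begin{equation}
X_T\simeq-\frac w{2d}\Big(1+\frac1Z\Big)+\frac t2\Big[\frac{Q\beta}{d^2}+(w-2)\Big(\frac1{Z^2d}-\frac1{Zd^2}\Big)\Big].
\end{equation}
The double pole is proportional to $t$, so the moving limit does not contribute. Inserting $t$ and $w$ gives
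\begin{equation}\label{resT}
\mathop{\mathrm{Res}}_{d=0}\frac{X_T}{\beta^2}=\frac{2s}\beta-s-\kappa+\frac\kappa Z+\frac{1+\kappa\beta^2}{2Z^2}.
\end{equation}
The first term diverges at $\beta=0$. We regulate it with a gluon mass $\lambda$, which is legitimate because these diagrams have no three-gluon vertex. It replaces $s(s+1)$ in Eq.~\eqref{disp} by $(s+h)(s+1+h)$, with $h=\lambda^2/(2\beta)$. As $\lambda\to0$,
\begin{equation}
\int_0^{\beta_0}\!\frac{s\,d\beta}{\beta(s+h)(s+1+h)}\to\frac{\ln(2\beta_0/\lambda^2)}{s+1}+\ln s-\frac{s\ln(s+1)}{s+1}.
\end{equation}
The other terms of Eq.~\eqref{resT} integrate to
\[
\frac{\beta_0}2-2s(s+1)\Big[\frac{(\sigma+2\kappa)\beta_0}{\sigma^2}-\frac{2\kappa}{\sigma^3}\ln\frac ND\Big].
\]
Restoring $\nu=m_c^2/r$, we find
\begin{gather}
\nu J_T=L\ln\frac{m_c^2}{\lambda^2}+c_0+\int_0^\infty\!ds\,\Phi(s)\,\tau_T(s,r),\qquad
L=\int_0^\infty\!\frac{ds\,\Phi(s)}{s+1}=\Big\langle-\frac{\ln u}{\bar u}\Big\rangle,\label{JT}\\
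\tau_T=-\frac{\ln(rD)}{s+1}+\frac1{2(s+1)D}-\frac{2s(\sigma+2\kappa)}{\sigma^2D}+\frac{2\kappa}{\sigma^3}\ln\frac ND .\nonumber
\end{gather}
Here $\langle\cdots\rangle$ is the average with $\phi^q$, and \emph{neither $L$ nor $c_0$ depends on $q^2$}. The Appendix shows that a nonzero meson mass gives the same formula, with $\lambda^2\to-m^2$ and another constant. The $q^2$ dependence is therefore carried by the IR-finite function
\begin{equation}\label{DT}
\Delta_T(y)=\int_0^\infty\!ds\,\Phi(s)\,[\tau_T(s,r)-\tau_T(s,1)].
\end{equation}

This function obeys a simple bound. Differentiation gives
\begin{equation}
-r\frac{\partial\tau_T}{\partial r}=\frac{1+r/D}{s+1}+\frac r{2(s+1)D^2}+\frac{2sr}{\sigma D^2}+\frac{4r\kappa s}{\sigma^2DN}-\frac{2r}{\sigma^3}\ln\frac ND .
\end{equation}
Since $2s\sigma/N\le\ln(N/D)\le2s\sigma/D$, the modulus of the last term lies between the fourth term and $r/[(s+1)D]$. The first three terms sum to at most $(1+2r/D-r^2/2D^2)/(s+1)\le5/[2(s+1)]$. For any nonnegative DA it follows that
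\begin{equation}\label{bound}
L\ln r\le-\Delta_T(y)\le\tfrac52L\ln r .
\end{equation}

For the asymptotic DA $6u\bar u$ one has $\Phi=\sum_{n\ge0}6\sigma^{-2n-1}/[(2n+1)(2n+3)]$. Integrating term by term at $r=1$, and using $\tau_L\to2/(s+1)$ for $r\to\infty$, we obtain $L=3/2$ and
\begin{gather}
\Delta_T'(0)=\frac{21}2-\frac{9\pi^2}{16}-6\ln2-\frac{21}8\zeta(3)=-2.37,\nonumber\\
\Delta_L(0)=\frac{9\pi^2}{16}-\frac{21}4=0.30,\qquad\Delta_L(1)=3.\label{values}
\end{gather}

\subsubsection{Contributions of the gluonic content of $\ep$}

Now $a=P$ and $k_1=up$. Let $\xi=2u-1$, $\delta_1=ME-um^2$ and $\delta_2=ME-\bar um^2$. Then $d_1=-u\delta_1$, $d_2=-\bar u\delta_2$, $W_{12}=0$, $w=\xi m_c^2\bm p^2$, $z_2=\bar u$ and $S=2u\bar u\,\nu m_c^2\bm p^2$. Only the first term of Eq.~\eqref{X} contributes to $X_T$. Together with Eq.~\eqref{XL} this gives, exactly in $m$,
\begin{equation}\label{Xg}
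X_T=\frac{2\xi\,m_c^2\bm p^2}{u\bar u\,\delta_1\delta_2}\Big(1+\frac{u\bar u\,m^2}{ME-m^2}\Big),\qquad
X_L=-\frac{4\xi\,m_c^2\bm p^2\,m^2Eq^0}{\delta_1^2\delta_2^2}.
\end{equation}
At $q^2=0$, Eqs.~\eqref{HG} and \eqref{Xg} reproduce Eqs.~(38) and (39) of Ref.~\cite{FH19}, including the normalization. At leading power they reduce to
\begin{equation}\label{HGlp}
H_T^G=\frac{\pi\mathcal N\alpha_s}{12\,m_cE}\int_0^1\!du\,\phi^g(u)\frac{2u-1}{u^2\bar u^2},\qquad H_L^G=0 .
\end{equation}

Relativistic corrections are large for the radiative width~\cite{HF21}. We now show that they do not change the form of Eq.~\eqref{HGlp}. As in NRQCD matching~\cite{BP}, take on-shell quarks with momenta $P\pm k$, where now $P^0=E_k=(m_c^2+\bm k^2)^{1/2}$ and $\bm k$ is arbitrary. Let $\nu_\pm=p\cdot(P\pm k)$. The gluons have momenta $u_ip$, with $u_1+u_2=1$ and $p^2=0$, and orthogonal transverse polarizations $e_i$.

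By the Dirac equation, one emission multiplies the quark or antiquark spinor by $G_i/\nu_\pm$, where
\begin{equation}
G_i=-\frac{e_i\cdot k}{u_i}+\frac12\slashed p\slashed e_i .
\end{equation}
Two emissions from the quark, in the order $(1,2)$, give $u_2G_2G_1/\nu_+^2+\slashed e_2\slashed e_1/(2\nu_+)$. The $G_i$ commute and $e_1\cdot e_2=0$, so the two orders add up to $G_1G_2/\nu_+^2$. This is the familiar factorization in a plane wave~\cite{Volkov}. The sum of the six diagrams, to be taken between the two spinors, is
\begin{equation}
\frac{\slashed e\,G_1G_2}{\nu_+^2}+\frac{G_1G_2\,\slashed e}{\nu_-^2}+\frac{G_1\slashed e\,G_2+G_2\slashed e\,G_1}{\nu_+\nu_-}.
\end{equation}
The pseudoscalar meson selects the part antisymmetric in $e_1\leftrightarrow e_2$. Only the terms linear in $\slashed p\slashed e_i$ survive. With $\tilde k=(e_1\cdot k)e_2-(e_2\cdot k)e_1$ they give
\begin{equation}\label{allv}
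\frac{\xi}{2u\bar u}\Big(\frac1{\nu_+}+\frac1{\nu_-}\Big)\Big[\frac{\slashed e\,\slashed p\,\slashed{\tilde k}}{\nu_+}+\frac{\slashed p\,\slashed{\tilde k}\,\slashed e}{\nu_-}\Big].
\end{equation}

The longitudinal polarization vector is proportional to $p$ modulo $q$, and Eq.~\eqref{allv} vanishes for $e=p$. For transverse $e$, the bracket is a combination of $\slashed p$ and of $(e\cdot k)(\nu_+^{-1}+\nu_-^{-1})\slashed p\gamma_5$. In the spin-singlet state the matrix element of $\slashed p$ vanishes, and that of $\slashed p\gamma_5$ is proportional to $m_cE$. Moreover $\nu_+^{-1}+\nu_-^{-1}=2E_k/[E(m_c^2+\bm k_\perp^2)]$. Including the spinor normalization $1/(2E_k)$, we obtain for any wave function $\psi$
\begin{equation}\label{allvres}
H_T^G\propto\frac1E\int_0^1\!du\,\phi^g(u)\frac{2u-1}{u^2\bar u^2}\int\!d^3k\,\psi(\bm k)\frac{(\bm e\cdot\bm k)\,m_cE_k}{(m_c^2+\bm k_\perp^2)^2},\qquad H_L^G=0 .
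\end{equation}
The internal momentum changes only a constant factor.

\subsection{Soft mechanism}\label{sec:soft}

We next locate the logarithm in Eq.~\eqref{JT}, with the meson mass as regulator. In the collinear region write $k_2=zp+l$, with $l\cdot P=0$ and $l\cdot p\sim t\ll1$. Equation~\eqref{XT} becomes
\begin{equation}\label{Xcoll}
X_T\simeq\frac{2z-1}{2z\bar z}\Big[l\cdot p+\frac{(2z-1)\,t}{2z\bar z}\Big].
\end{equation}
Integrating over $l\cdot p$ by residues gives
\begin{equation}\label{coll}
\nu J_T\big|_{\rm coll}=-\frac14\int\!\frac{dt}t\int_0^1\!dz\,\frac{2z-1}{z^2\bar z^2}\,\langle\mathcal V(z,u)\rangle
=\Big(L-\frac12\Big\langle\frac1u\Big\rangle\Big)\int\!\frac{dt}t ,
\end{equation}
where $\mathcal V=(z^2/u)\,\theta(u-z)-(\bar z^2/\bar u)\,\theta(z-u)$. Up to normalization, $\mathcal V$ is the kernel that mixes the quark DA into the gluon DA~\cite{KP}, and it is convoluted with the hard kernel of Eq.~\eqref{HGlp}. This part of the loop is therefore already contained in $\phi^g$. It vanishes for the asymptotic DA, whereas $L$ does not.

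The remainder comes from a soft gluon. When all components of $k_2$ are small,
\begin{equation}\label{Xsoft}
X_T\simeq\frac{t-2\beta x}{4x^2}=-\frac{k_2^2+r\beta^2}{4x^2},\qquad k_1^2\,(k_2-up)^2\simeq4u\beta^2 .
\end{equation}
The $k_2^2$ term cancels the gluon propagator, and its $x$ integral vanishes. In the other term $\beta^2$ cancels. Taking the gluon pole and adding the region of soft $k_1$, we find
\begin{equation}\label{soft}
\nu J_T\big|_{\rm soft}=\frac12\Big\langle\frac1u\Big\rangle\int\!\frac{d\omega}\omega ,
\end{equation}
where $\omega$ is the gluon energy. The ranges are $m^2\ll t\ll E^2$ and $m^2/E\ll\omega\ll E$, so Eqs.~\eqref{coll} and \eqref{soft} add up to $L\ln(E^2/m^2)$, as required. Thus $R'(0)$ and the twist-two DAs cannot absorb all the long-distance dependence of the amplitude.

The numerator $t-2\beta x$ is the contraction of the chromoelectric field with $n_\mu G^{\mu i}$, where $n=p/E$. The soft gluon is emitted in the dipole transition ${}^1P_1^{[1]}\to{}^1S_0^{[8]}$. For $\omega$ of the order of the binding energy or $\Lambda_{\rm QCD}$, it must be treated as part of the $h_c$ state~\cite{BBL,BV}. For a soft gluon of momentum $k_s$, the tree amplitude then has three factors:
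\begin{enumerate}
\item The annihilation ${}^1S_0^{[8]}\to\gamma^*g^*$ is proportional to $\epsilon^{e\mu pP}/(P\cdot p)$. It is independent of $E$ and vanishes for a longitudinal photon.
\item The energetic gluon has the propagator $-1/(2p\cdot k_s)$.
\item At twist two, the vertex $g^*g\to\ep$ is $-c_\eta\,\epsilon^{\mu\mu'pk_s}/(2p\cdot k_s)$. The constant $c_\eta$ has the quark part $\frac{4\pi}3\alpha_sf\langle1/u\rangle$ and also a gluonic part~\cite{KP}.
\end{enumerate}
Their product is proportional to $c_\eta\,e_\perp^i\,n_\mu G^{\mu i}(k_s)/[E\,(n\cdot k_s)^2]$. In position space this gives
\begin{gather}
H_T^{(8)}\propto\frac{c_\eta\,\mathcal S_8}E,\qquad H_L^{(8)}=0,\label{H8}\\
\varepsilon_\perp^i\,\mathcal S_8=\int_0^\infty\!d\tau\,\tau\,\langle0|[\chi^\dagger T^a\psi](0)\,\mathcal Y^{ab}(0,\tau n)\,n_\mu G^{b\,\mu i}(\tau n)|h_c(\varepsilon)\rangle .\nonumber
\end{gather}
Here $\psi$ and $\chi$ are the nonrelativistic charm fields, and $\mathcal Y$ is the adjoint Wilson line required by gauge invariance. By rotational invariance, $\mathcal S_8$ does not depend on $p$. Its lowest-order perturbative evaluation is the soft region~\eqref{Xsoft}, so it absorbs the logarithm~\eqref{soft}. The octet term has the same power of $E$ as the hard terms and cannot be dropped.

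We can now collect the results. The gluonic term~\eqref{allvres}, the octet term~\eqref{H8} and the IR-sensitive part of Eq.~\eqref{JT} are all transverse, and each is a constant times $1/E$. Eliminating their sum in favor of $H_T(0)$ gives our main result,
\begin{equation}\label{main}
\boxed{\;F_T=\frac{E_0}E\big[1+\mathcal C\,\Delta_T(y)\big],\qquad
F_L=\frac{E_0}E\,\rho\,\mathcal C\,\Delta_L(y),\qquad
\mathcal C=\frac{\mathcal N\alpha_s^2}{m_c^2H_T(0)}\;}
\end{equation}
with $\Delta_T$ and $\Delta_L$ given by Eqs.~\eqref{DT} and \eqref{JL}. The coefficient $\mathcal C$ is of order $\alpha_s$. At leading order, $F_L=0$ and $F_T=E_0/E$, which is $1/(1-q^2/M^2)$ for $m\to0$. No hadronic parameter remains.

\section{Results and discussions}\label{sec:res}

We first test the loop calculation against the numerical evaluation of Ref.~\cite{FH19}. For the asymptotic DA the Appendix gives
\begin{equation}\label{J0}
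J_T(0)=\frac6{M^2}\Big[\ln\frac{M^2}{m^2}+i\pi+\frac12-\frac{\pi^2}8\Big],
\end{equation}
up to corrections suppressed by $m^2/M^2$. The radiative width is $\Gamma_\gamma=p_0|H_T(0)|^2/(12\pi M^2)$. We take the inputs of that reference: $\alpha_s=0.32$, $|R'(0)|^2=0.131~\mathrm{GeV}^5$, $\Gamma_{h_c}=0.70$~MeV, and $f=98$ (215)~MeV for $\eta$ ($\eta'$). The quark loop alone then gives branching ratios $3.2\times10^{-5}$ and $1.0\times10^{-4}$, against $3.6\times10^{-5}$ and $1.3\times10^{-4}$ in its Table III. The cosine of the phase of Eq.~\eqref{J0} is 0.69 and 0.51, against 0.66 and 0.41 inferred from the interference in its Tables III--V. The differences grow with the meson mass, as expected for $m^2/M^2=0.024$ and $0.074$.

Equation~\eqref{JT} also helps to explain the insensitivity to the DA noticed in Refs.~\cite{FH19,FH24}. In $L=\frac32(1+c_2^q/6+\cdots)$, the second Gegenbauer moment enters with a small weight.

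The modulus of $\mathcal C$ follows from Eq.~\eqref{exp}. With the same $R'(0)$ and $f$, $\Gamma_{h_c}=0.78$~MeV~\cite{PDG} and $\alpha_s=0.32$--$0.38$, we find $|\mathcal C|\simeq0.04$--$0.07$ for both mesons. For the asymptotic DA, Eq.~\eqref{bound} then limits $|\mathcal C\Delta_T|$ to about 2\% at $q^2=1~\mathrm{GeV}^2$ and 9\% at $3.5~\mathrm{GeV}^2$. For $\Delta_L$ between the values in Eq.~\eqref{values}, the longitudinal term changes the rate by about 2\% at most. We therefore use the leading-order TFFs below.

The dilepton spectrum is
\begin{equation}\label{rate}
\frac1{\Gamma_\gamma}\frac{d\Gamma}{dq^2}=\frac\alpha{3\pi q^2}\frac{|\bm p|}{p_0}\Big(|F_T|^2+\frac12|F_L|^2\Big)\Big(1+\frac{2m_\ell^2}{q^2}\Big)\sqrt{1-\frac{4m_\ell^2}{q^2}} .
\end{equation}
We integrate it up to a cut $q_c^2$, at which the meson has energy $E_c$ and momentum $p_c$. Using $q^2=2M(E_0-E)$ and partial fractions in $E$, the ratio $R=\Gamma(q^2\le q_c^2)/\Gamma_\gamma$ is
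\begin{align}
R=\frac\alpha{3\pi}\Big\{&\ln\frac{2p_0^2\,q_c^2}{m_\ell^2\,(E_0E_c+p_0p_c-m^2)}-\frac83+\frac{E_0p_c}{p_0E_c}\nonumber\\
&-\frac m{p_0}\Big[\arccos\frac m{E_0}-\arccos\frac m{E_c}\Big]\Big\},\label{R}
\end{align}
up to terms of order $m_\ell^2/M^2$ and $m_\ell^4/q_c^4$ in the braces. Reference~\cite{FH24} regards perturbation theory as applicable for $|\bm p|>1$~GeV. This condition holds for both mesons up to $q^2=3.5~\mathrm{GeV}^2$, well beyond the matching point used there. Table~\ref{tab} lists the values of Eq.~\eqref{R}.

\begin{table}[ht]
\centering
\caption{Leading-order predictions for $q^2\le1~\mathrm{GeV}^2$ and $q^2\le3.5~\mathrm{GeV}^2$. The columns ``all'' are extrapolations to the whole range. The totals of Ref.~\cite{FH24} are divided by the radiative branching ratios used there. Our branching ratios inherit errors of 17\% ($\eta$) and 11\% ($\eta'$) from Eq.~\eqref{exp}.}\label{tab}
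\vspace{2mm}
\begin{tabular}{l|cccc|ccc}
\hline\hline
&\multicolumn{4}{c|}{$10^3R$}&\multicolumn{3}{c}{$10^6\mathcal B$}\\
&$\le1$&$\le3.5$&all&Ref.~\cite{FH24}&$\le1$&$\le3.5$&all\\
\hline
$\eta e^+e^-$&10.5&11.6&12.7&18&4.0&4.4&4.8\\
$\eta\mu^+\mu^-$&2.2&3.4&4.5&9.8&0.85&1.3&1.7\\
$\eta'e^+e^-$&10.5&11.5&12.0&15&14.7&16.2&16.9\\
$\eta'\mu^+\mu^-$&2.2&3.3&3.8&6.7&3.1&4.6&5.3\\
\hline\hline
\end{tabular}
\end{table}

Below $1~\mathrm{GeV}^2$ the photon pole dominates, and our ratios agree with Ref.~\cite{FH24}. Above it the predictions separate. Between 1 and $3.5~\mathrm{GeV}^2$, $|F_T|^2$ grows by a factor of 1.6, whereas the Gaussian model grows by a factor of 5--6. The muon channels are the most sensitive to this difference.

The lepton angular distribution gives a second test. In the dilepton rest frame, and for $q^2\gg m_\ell^2$, it is $1+\lambda_\theta\cos^2\theta$ with~\cite{Lattice}
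\begin{equation}
\lambda_\theta=\frac{|F_T|^2-|F_L|^2}{|F_T|^2+|F_L|^2}.
\end{equation}
At leading power we find $\lambda_\theta=1-O(\alpha_s^2)$. The single-TFF ansatz gives $(1-\rho^2)/(1+\rho^2)$, which is about 0.5 at $1~\mathrm{GeV}^2$ and 0.15 at $3.5~\mathrm{GeV}^2$.

These results have three limitations.

First, Eq.~\eqref{main} is a fixed-order result, and we have not proved factorization to all orders. Radiative corrections to the gluonic and octet terms are formally of the same order as $\mathcal C$ and have not been calculated. As in Ref.~\cite{FH24}, photon emission from the light quarks is omitted, so the $\omega$ and $\phi$ peaks are not described.

Second, power corrections can be sizable. Between $q^2=0$ and $3.5~\mathrm{GeV}^2$, $m^2/E^2$ rises from 0.09 to 0.18 for $\eta$ and from 0.26 to 0.47 for $\eta'$. The lattice study~\cite{Lattice} finds the transverse amplitude to be the larger one for $\eta$ throughout its range, but finds both amplitudes significant in general. In our calculation a large $F_L$ can only come from the omitted corrections, so $1-\lambda_\theta$ measures them directly. We have not made a quantitative comparison with the lattice data. The formulas also apply to $h_b$, where the meson-mass corrections are much smaller.

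Third, the expansion fails near zero recoil, where $H_L=H_T$ must hold. The columns ``all'' are therefore estimates and not derived results. To gauge the missing longitudinal part, one can insert $F_L=\rho F_T$ in Eq.~\eqref{rate}. This raises $10^3R$ by about 0.1 and 0.4 for the two cuts, and by 0.9 ($\eta$) or 0.6 ($\eta'$) for the whole range. The extrapolated totals still lie below those of the Gaussian model.

\section{Summary}\label{sec:sum}

We have calculated both TFFs of $h_c\to\ep\gamma^*$ analytically, for the quark-antiquark and the gluonic content of the meson. The longitudinal quark loop is IR finite. The transverse one contains a collinear logarithm, which belongs to the gluon DA, and a soft logarithm, which requires a color-octet matrix element at leading power. The gluonic and octet terms are both transverse and proportional to $1/E$; for the gluonic term this holds to all orders in the internal momentum of $h_c$. At leading power and leading order the normalized TFFs are therefore $F_T=E_0/E$ and $F_L=0$, and Eq.~\eqref{main} gives their quark-loop corrections. The resulting spectra and angular distributions can be tested at BESIII and in lattice QCD. A controlled treatment of the small recoil region remains open.

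\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: The transverse loop at small meson mass}

We expand $J_T$ by regions~\cite{BS} in $4-2\epsilon$ dimensions, keeping $\gamma_5$ and the Levi-Civita tensor four-dimensional. The measure acquires the factor $(t/\mu^2)^{-\epsilon}$. Each explicit $t$ in $X_T$, including the one in $w=-2t+\beta(2x-1)-2r\beta^2$, becomes $t/(1-\epsilon)$.

\emph{Hard region.} Only the first term of Eq.~\eqref{resT} is affected. For small $\beta$, $X_T\simeq\beta/d+t(d^{-1}+d^{-2})/(1-\epsilon)$, and the residue of $t^{-\epsilon}X_T$ is $(2s\beta)^{1-\epsilon}/(1-\epsilon)$. Hence
\begin{equation}
\nu J_T^{\rm h}=\int_0^\infty\!ds\,\Phi(s)\Big\{\frac1{s+1}\Big[-\frac1\epsilon+\ln\frac{4s^2m_c^2}{\mu^2}-1\Big]+\tau_T(s,r)\Big\}.
\end{equation}

\emph{Soft regions.} For $k_2\sim m^2/E$ the other two light propagators depend only on $\beta$, and $X_T\simeq\beta/d+t/[(1-\epsilon)d^2]$. With $T=t+r\beta^2$, the residue of $X_T/k_2^2$ is $\beta\{t/[(1-\epsilon)T^2]-1/T\}$. Its integral with weight $t^{-\epsilon}$ vanishes after integration by parts. The region of soft $k_1$ is identical. In this regularization the logarithm~\eqref{soft} appears instead at the endpoints $z\to0,1$ of the collinear region.

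\emph{Collinear region.} Equation~\eqref{Xcoll} holds also for $m\ne0$. For $0<z<u$ we take the pole $k_2^2=0$, at which
\begin{equation}
k_1^2=-\frac{t-z\bar zm^2}z,\qquad(k_2-up)^2=-\frac uz\big[t-z(u-z)m^2\big].
\end{equation}
The bracket in Eq.~\eqref{Xcoll} becomes $(t-z\bar zm^2)/(2\bar z)+\epsilon(2z-1)t/[2z\bar z(1-\epsilon)]$. The range $z>u$ doubles the result. With $\hat m=(-m^2-i0)/\mu^2$, the $t$ integral gives
\begin{align}
\nu J_T^{\rm c}=-\Big\langle\frac1{2u}\int_0^u\!dz\,\Big\{&\frac{2z-1}{\bar z^2}\Big[\frac1\epsilon-\ln\big(z(u-z)\hat m\big)\Big]\nonumber\\
&+\frac{(2z-1)^2}{z\bar z^2}\,(z\hat m)^{-\epsilon}\,\frac{\bar z^{1-\epsilon}-(u-z)^{1-\epsilon}}{(1-\epsilon)\bar u}\Big\}\Big\rangle .
\end{align}
This equals $L(1/\epsilon-\ln\hat m)+\langle K\rangle$, where
\begin{equation}
2uK=1-\frac u{\bar u}+\Big(\frac{3u}{\bar u}-1\Big)\ln u+\Big(\frac1{\bar u}-2\Big)\ln\bar u+4\ln u\ln\bar u+\ln^2\bar u+4\,\mathrm{Li}_2(u).
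\end{equation}
The poles cancel between the hard and collinear regions. Since $\nu J_T^{\rm c}$ is independent of $q^2$, the sum has the form~\eqref{JT}. For the asymptotic DA,
\begin{equation}
\langle K\rangle=\frac{15}4,\qquad\int_0^\infty\!ds\,\Phi\,\frac{\ln4s^2-1}{s+1}=3\ln2-3,\qquad\int_0^\infty\!ds\,\Phi\,\tau_T(s,1)=-\frac{3\pi^2}{16},
\end{equation}
which yields Eq.~\eqref{J0}.

\end{document}
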